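\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Categorical quotients need not be noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mumford raised the question whether being of finite type passes to
categorical quotients. We show that this fails already for linear
actions: there is a complex representation of a connected solvable
group whose categorical quotient in the category of all schemes
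exists, is compatible with flat base change, and is not noetherian.
The same happens for an action of the multiplicative group on a smooth
fivefold and for an action of the additive group on a normal affine
fourfold. For connected groups acting on normal varieties, four is the
least possible dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let an algebraic group $G$ act on a variety $X$ over an algebraically
closed field~$\KK$. Following Mumford, we call an invariant morphism
$\pi \colon X \to Y$ to a $\KK$-scheme a {\em categorical quotient\/}
if each invariant morphism from $X$ to a $\KK$-scheme, separated or
not, factors uniquely through $\pi$. The quotient is {\em uniform\/}
if this property survives every flat base change $Y' \to Y$, and
{\em universal\/} if it survives every base change. The definition
imposes no finiteness condition on $Y$. In~\cite[Chapter~0, \S 2]{MFK},
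Mumford notes that $Y$ inherits properties like irreducibility and
normality from $X$, and he raises the question of finiteness: is $Y$
of finite type, or at least noetherian?

The answer is positive in the familiar situations. For reductive
groups acting on affine varieties, it is the finiteness theorem of
invariant theory. Universal categorical quotients are noetherian, see
Remark~\ref{rem:universal}. Geometric quotients were settled by
Fogarty~\cite{Fo}, and Hashimoto~\cite{Has} showed that the reduced
target of any surjective, universally open morphism from a variety is
of finite type. In the other direction, one can spoil finiteness by
pinching $X$, see Example~\ref{ex:pinch}. The essential case is that
of a normal variety, where the question is tied to Hilbert's
fourteenth problem.

A non-finitely generated algebra of invariants, as provided by
Nagata~\cite{Na1}, does not by itself give an answer. Its spectrum has
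the universal property with respect to affine schemes, but in general
not with respect to all schemes; for Nagata's action, we check this in
Example~\ref{ex:nagata}. Categorical quotients in the category of
varieties often fail to exist~\cite{ACHa}, and for a linear action of
a unipotent group their existence forces finite
generation~\cite[Theorem~1.5]{ArCeHa}. The existence results
of~\cite{BB} and~\cite{ArCeHa} use constructible sets instead of
schemes. To our knowledge, no normal variety with a non-noetherian
categorical quotient has been known.

Our first result gives such a quotient for a vector space. A
surjective morphism is {\em universally submersive\/} if, after any
base change, the target carries the quotient topology. We say that
$\KK$ is {\em locally finite\/} if it is algebraic over a finite
field.

\begin{theorem}
\label{thm:linear}
Suppose that $\KK$ is not locally finite. Then there is a linear
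action of a connected solvable group $G$ on $X = \KK^{20}$ with the
following properties.
\begin{enumerate}
\item
The algebra $\Gamma(X,\Of)^G$ is not noetherian.
\item
The canonical morphism $X \to \Spec \, \Gamma(X,\Of)^G$ is a
categorical quotient, and it is universally submersive.
\end{enumerate}
If $\KK$ has infinite transcendence degree over its prime field, e.g.,
$\KK = \CC$, then there is such an action on $\KK^{34}$ whose
categorical quotient is moreover uniform.
\end{theorem}

In particular, ``universal'' cannot be weakened to ``uniform'', nor
``universally open'' to ``universally submersive'', in the positive
results quoted above. Reductivity does not help either, once $X$ is
allowed to be non-affine.

\begin{theorem}
\label{thm:mult}
Over every $\KK$, there is a normal variety $X$ with a $\KK^*$-action
having a non-noetherian categorical quotient. One can achieve each of
the following.
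\begin{enumerate}
\item
If $\KK$ is not locally finite: $X$ is of dimension four and the
quotient is uniform.
\item
If $\KK$ is not locally finite: $X$ is smooth of dimension five.
\item
If $\KK$ has infinite transcendence degree over its prime field: $X$
is smooth of dimension five and the quotient is uniform.
\end{enumerate}
\end{theorem}

For the additive group, we obtain an affine example.

\begin{theorem}
\label{thm:add}
Suppose that $\KK$ is not locally finite. Then there is a normal
affine fourfold with an action of the additive group $\KK$ having a
non-noetherian uniform categorical quotient.
\end{theorem}

Together, these two theorems answer the question for each connected
affine group individually.

\begin{corollary}
\label{cor:groups}
Suppose that $\KK$ is not locally finite, and let $G$ be a connected
affine algebraic group. Then the following statements are equivalent.
\begin{enumerate}
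\item
Every categorical quotient of a normal $G$-variety is of finite type.
\item
Every uniform categorical quotient of a normal $G$-variety is
noetherian.
\item
The group $G$ is trivial.
\end{enumerate}
\end{corollary}

The dimension four is optimal. This is a consequence of Zariski's
finiteness theorem.

\begin{proposition}
\label{prop:low}
Let $X \to Y$ be a categorical quotient of a normal $G$-variety. If
$\KK(X)^G$ has transcendence degree at most two over $\KK$, then $Y$
is of finite type. In particular, $Y$ is of finite type if $G$ is
connected and $\dim X \le 3$.
\end{proposition}

All our quotients are spectra of bigraded section rings, of the kind
that goes back to Rees~\cite{Re}. In Section~\ref{sec:contraction}, we
show that such a spectrum is the universal way to contract the zero
section of a certain rank two vector bundle, although this contraction
is not of finite type. In Sections~\ref{sec:linear}
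and~\ref{sec:onedim}, we construct group actions that force the zero
section to be contracted. Section~\ref{sec:examples} contains the
proof of Proposition~\ref{prop:low} and two examples.

\section{A non-noetherian contraction}
\label{sec:contraction}

Throughout, varieties are integral and separated, and schemes are
$\KK$-schemes. By a {\em nef triple\/} $(S,N,A)$ we mean a smooth
projective variety $S$ with an ample invertible sheaf $A$ and a nef
invertible sheaf $N$ of one of the following types.
\begin{itemize}
\item
{\em Type I\/}: we have $\Gamma(S,N^i) = 0$ for all $i > 0$.
\item
{\em Type II\/}: we have $N = \Of(C)$ with a prime divisor $C$, and
$\Gamma(S,N^i) = \KK s^i$ for all $i > 0$, where $s$ is the canonical
section.
\end{itemize}
Note that $N^i \otimes A^j$ is ample for $i \ge 0$ and $j > 0$. We
will use four known sources of nef triples.

\begin{example}
\label{ex:triples}
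In (a) and (b), let $\KK$ be not locally finite. Then every elliptic
curve over $\KK$ has points of infinite order~\cite{FrJa}.

(a) Let $S$ be an elliptic curve, $N$ of degree zero and infinite
order, and $A$ of degree one. This triple is of type~I.

(b) On a smooth plane cubic, choose nine distinct points $p_i$ such
that $\Of(3)(-p_1 - \ldots - p_9)$ has infinite order in the Picard
group of the cubic. Let $S$ be the blow up of $\PP_2$ in these points,
$H$ the pullback of a line, $E$ the sum of the exceptional curves
$E_i$, and $C$ the proper transform of the cubic. Then
$N := \Of(3H-E) = \Of(C)$ is nef, because $C^2 = 0$. Since
$\Gamma(C,N^i) = 0$ for $i > 0$, induction gives
$\Gamma(S,N^i) = \KK s^i$. With $A := \Of(4H-E)$, we get a triple of
type~II.

(c) Let $\KK$ have infinite transcendence degree over its prime field,
and let $S$ be the blow up of $\PP_2$ in sixteen independent generic
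points. Nagata~\cite{Na1} proved that a plane curve of degree $d$ with
multiplicity at least $m > 0$ at all these points satisfies $d > 4m$.
Thus, no positive power of $N := \Of(4H-E)$ has a section. Moreover,
$N$ is nef. Indeed, if there is a curve of degree $d$ with
multiplicities $m_i$, then, by genericity, there is one for each
cyclic permutation of the $m_i$, and Nagata's theorem applied to the
sum gives $4d > \sum m_i$. With $A := \Of(5H-E)$, we get a triple of
type~I.

In (b) and (c), the sheaf $A = N(H)$ is ample by the Nakai criterion.

(d) Over the algebraic closure of any finite field, Totaro~\cite{To}
constructed a smooth projective surface $S$ with a smooth irreducible
curve $C$ such that $C^2 = 0$ and no multiple of $C$ moves. With
$N := \Of(C)$ and any ample $A$, we get a triple of type~II.
\end{example}

\begin{construction}
\label{constr:Y}
Given a nef triple $(S,N,A)$, consider the vector bundle
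$T := \Spec_S \Sym(N \oplus A)$ and the canonical morphism
$p \colon T \to Y := \Spec \, R$, where
$$
R \ := \ \Gamma(T,\Of) \ = \ \bigoplus_{i,j \ge 0} R_{ij},
\qquad
R_{ij} \ := \ \Gamma(S, N^i \otimes A^j).
$$
Local generators of $N$ and $A$ give fiber coordinates $u$ and $v$ on
$T$. Let $D \subseteq T$ be the divisor $v = 0$ and identify $S$ with
the zero section $u = v = 0$. Let $y_0 \in Y$ be the point $p(S)$, and
let $Y_0 \subseteq Y$ be the closed subscheme defined by the ideal
$\mathfrak{a} := \bigoplus_{j > 0} R_{ij}$. Thus, $Y_0 = \{y_0\}$ in
type~I, and $Y_0 = \Spec \, \KK[s]$ in type~II.

The morphism $p \colon D \to Y_0$ has a section $\iota$ with
$\iota(y_0) \in S$. In type~I, take any point of $S$. In type~II, take
the fiber of $D \to S$ over a point outside $C$.
\end{construction}

\begin{proposition}
\label{prop:Y}
In the situation of Construction~\ref{constr:Y}, the following holds.
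\begin{enumerate}
\item
The ring $R$ is not noetherian.
\item
The preimage of $Y_0$ is $D$ as a set, $p$ is an isomorphism over
$Y \setminus Y_0$, and all fibers of $p$ are geometrically connected.
\item
The morphism $p$ is universally submersive.
\end{enumerate}
\end{proposition}

\begin{proof}
The argument for (1) is standard, see for example~\cite[Section~2]{Te}.
If $R$ is noetherian, then it has finitely many bihomogeneous
generators, of degrees $(i_l,j_l) \ne (0,0)$. Take $m$ bigger than all
$i_l$. In a monomial of degree $(rm,r)$ with $r>0$, the factors with
$j_l > 0$ contribute less than $rm$ to the first degree. Hence there
is a factor with $j_l = 0$. In type~I there is no such generator, and
in type~II it vanishes along~$C$. So no positive power of the ample
sheaf $N^m \otimes A$ is globally generated, a contradiction.

We turn to (2). For $f \in R_{ij}$ with $j > 0$, the set $S_f$ is
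affine. The set $T_f$ arises from the vector bundle over $S_f$ by
removing $v = 0$ and, if $i>0$, also $u = 0$. So $T_f$ is affine with
algebra of functions $R_f$, and $p \colon T_f \to Y_f$ is an
isomorphism. The sets $Y_f$ cover $Y \setminus Y_0$ and, as $A$ is
ample, the sets $T_f$ cover $T \setminus D$. In type~I, the remaining
fiber is $D$. In type~II, the fiber over $y_0$ is the union of $S$ and
the part of $D$ lying over $C$, and the other geometric fibers of
$D \to Y_0$ are copies of $S \setminus C$.

We prove (3). Note that $p$ is surjective. Let $p' \colon T' \to Y'$
be any base change, and let $M \subseteq Y'$ have a closed preimage.
Then $M$ is the image of a quasicompact morphism. So it is closed as
soon as it is stable under specialization~\cite[Tag~05JL]{Stacks}.
Thus, consider a valuation ring $\Lambda$ and a morphism
$\Spec \, \Lambda \to Y'$ sending the generic point to $M$. We have to
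show that the closed point goes to $M$ as well. This is clear if
$\Spec \, \Lambda \to Y$ lifts to $T$. Applying this observation
twice, we see that it suffices to find a prime ideal
$\mathfrak{q} \subseteq \Lambda$ such that both
$\Spec \, \Lambda_{\mathfrak q} \to Y$ and
$\Spec \, \Lambda/\mathfrak{q} \to Y$ lift to~$T$.

If the generic point goes to $Y_0$, then $\iota$ provides a lifting of
$\Spec \, \Lambda$. Otherwise, the generic point lifts to
$T \setminus D$, and its projection to $S$ extends to
$\Spec \, \Lambda \to S$. Trivialize the pullbacks of $N$ and $A$.
Then the lifted generic point has coordinates $u,v$ in the field of
fractions of $\Lambda$, and $R \to \Lambda$ sends $f \in R_{ij}$ to
$c_f u^iv^j$ with some $c_f \in \Lambda$. For each $i \ge 0$, a power
$(N^i \otimes A)^r$ is globally generated, so $c_f$ is a unit for some
$f$ of degree $(ri,r)$. We conclude
$$
u^i v \ \in \ \Lambda \qquad \text{for all } i \ge 0 .
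$$
If $u \in \Lambda$, then $\Spec \, \Lambda$ lifts. If not, $u^{-1}$ is
a non-unit of $\Lambda$, and $\mathfrak{q} := \bigcap_i u^{-i}\Lambda$
is a prime ideal not containing $u^{-1}$. Then $u$ and $v$ lie in
$\Lambda_{\mathfrak q}$, which gives the first lifting. Moreover, all
$u^iv$ lie in $\mathfrak{q}$. Hence $\mathfrak{a}$ is mapped into
$\mathfrak{q}$, and $\iota$ gives the second lifting.
\end{proof}

Cutting a valuation ring at a prime ideal, as done in the last step,
is a familiar device in the study of submersions; compare~\cite{Ry}
and~\cite{BhMa}. The next lemma is our tool for dealing with
non-separated targets.

\begin{lemma}
\label{lem:equal}
Let $\varphi_1, \varphi_2 \colon W \to Z$ be morphisms of schemes that
agree on a schematically dense open subset. Let $F \subseteq W$ be a
connected subset which $\varphi_2$ maps to a single point $z$. If
$\varphi_1$ maps some point of $F$ to $z$, then $\varphi_1$ and
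$\varphi_2$ agree, as morphisms, on an open neighbourhood of $F$.
\end{lemma}

\begin{proof}
Let $W_1$ be the union of the sets
$\varphi_1^{-1}(Z_1) \cap \varphi_2^{-1}(Z_1)$, where $Z_1$ runs
through the affine open subsets of $Z$. By schematic density,
$\varphi_1$ and $\varphi_2$ agree on $W_1$. The set $F \cap W_1$ is
non-empty and open in $F$. Let $x \in F$ lie in its closure, and let
$Z_1$ be an affine neighbourhood of $\varphi_1(x)$. Then
$\varphi_1^{-1}(Z_1)$ meets $F \cap W_1$, where $\varphi_1$ takes the
value $z$. So $z \in Z_1$, and hence $x \in W_1$. As $F$ is connected,
we obtain $F \subseteq W_1$.
\end{proof}

We call a base change $Y' \to Y$ {\em admissible\/} if it is flat in
type~I, and if it is the identity in type~II. Objects obtained by this
base change carry a prime. For a point $y \in Y'$ over $y_0$ with
residue field $\kappa$, the fiber of $p'$ over $y$ contains
$S_\kappa := S \times \Spec \, \kappa$.

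\begin{proposition}
\label{prop:contract}
Let $Y' \to Y$ be admissible, and let $\psi \colon T' \to Z$ be a
morphism of schemes that maps $S_\kappa$ to a single point for every
$y \in Y'$ over $y_0$. Then $\psi$ factors uniquely through
$p' \colon T' \to Y'$.
\end{proposition}

\begin{proof}
We first show that $\psi$ maps each fiber of $p'$ to a point. Fix
$y \in Y'$ over $y_0$. We have a canonical morphism $D_\kappa \to T'$,
which in type~II is just the inclusion of $D$. By
Proposition~\ref{prop:Y}~(2), it suffices to show that $\psi$ and
$\psi \circ \iota \circ p$ agree on $D_\kappa$.

Choose an affine open $Z_1 \subseteq Z$ containing $\psi(S_\kappa)$.
Both morphisms send some neighbourhood of $S_\kappa$ in $D_\kappa$ to
$Z_1$. For $g \in \Gamma(Z_1,\Of)$, expand $\psi^* g$ along the zero
section of the line bundle $D_\kappa \to S_\kappa$. The $i$-th
coefficient lies in $\Gamma(S,N^i) \otimes \kappa$. So the expansion
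is a constant in type~I and a power series in $s$ in type~II. In both
cases, $(\psi \circ \iota \circ p)^*g$ has the same expansion. Since
$D_\kappa$ is integral, the two morphisms agree near $S_\kappa$. They
also agree along the image of $\iota$. Lemma~\ref{lem:equal}, applied
to the fibers of $p$ in $D_\kappa$, shows that they agree everywhere.

Thus, $\psi = \chi \circ p'$ holds with a map of sets
$\chi \colon Y' \to Z$. It is continuous by
Proposition~\ref{prop:Y}~(3). We have $p_*\Of_T = \Of_Y$, and flat
base change gives $p'_*\Of_{T'} = \Of_{Y'}$. So $\psi$ defines a
homomorphism $\Of_Z \to \chi_*\Of_{Y'}$. It is local on stalks,
because $p'$ is surjective. This turns $\chi$ into a morphism with
$\psi = \chi \circ p'$, and there is no other choice.
\end{proof}

\section{Linear actions}
\label{sec:linear}

Here we prove Theorem~\ref{thm:linear}. We start with a criterion for
$Y$ to be a categorical quotient. By a {\em cone\/} we mean an affine
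$\KK^*$-variety whose algebra of functions is non-negatively graded
with $\KK$ in degree zero.

\begin{proposition}
\label{prop:criterion}
Let $p \colon T \to Y$ arise from a nef triple. Let an affine
algebraic group $G$ act on a variety $X$, and let $\pi \colon X \to Y$
be an invariant morphism. Assume the following.
\begin{enumerate}
\item
There are an invariant open subset $X^\circ \subseteq X$ and a
principal $G$-bundle $q \colon X^\circ \to T$ with $\pi = p \circ q$
on $X^\circ$.
\item
The fibers of $\pi$ are geometrically connected.
\item
There is a subvariety $\Sigma \subseteq X$, which is a cone with
respect to a subgroup $\KK^* \subseteq G$, such that
$q(\Sigma \cap X^\circ)$ is a non-empty open subset of the zero
section~$S$.
\end{enumerate}
Then $\pi$ is a universally submersive categorical quotient. In
type~I, it is uniform.
\end{proposition}

\begin{proof}
As $p$ and $q$ are universally submersive, so is $\pi$. Let
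$Y' \to Y$ be admissible and let $\varphi \colon X' \to Z$ be an
invariant morphism. Its restriction to $(X^\circ)'$ descends to a
morphism $\psi \colon T' \to Z$.

Consider $y \in Y'$ over $y_0$ with residue field $\kappa$. Since
$\pi$ maps $\Sigma$ to $y_0$, we have a morphism
$\Sigma_\kappa \to X'$. Let $Z_1 \subseteq Z$ be an affine
neighbourhood of the image of the vertex. Its preimage in
$\Sigma_\kappa$ is a $\KK^*$-invariant neighbourhood of the vertex,
and hence equals $\Sigma_\kappa$. All invariant functions on
$\Sigma_\kappa$ lie in $\kappa$. So, on $\Sigma_\kappa$, the morphism
$\varphi$ factors through a morphism $z \colon \Spec \, \kappa \to Z_1$.
By~(3), $\psi$ agrees with the constant morphism $z$ on a non-empty
open subset of $S_\kappa$. By Lemma~\ref{lem:equal}, it does so on the
whole of $S_\kappa$.

Proposition~\ref{prop:contract} now gives a unique
$\chi \colon Y' \to Z$ such that $\varphi$ and $\chi \circ \pi'$ agree
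on $(X^\circ)'$. This set is schematically dense in $X'$, because
$X' \to X$ is flat. Each fiber of $\pi'$ is connected and meets
$(X^\circ)'$. Thus, Lemma~\ref{lem:equal} yields
$\varphi = \chi \circ \pi'$.
\end{proof}

The group of Theorem~\ref{thm:linear} is Nagata's unipotent
group~\cite{Na1}, extended by a torus. For its version with nine
points, see Steinberg~\cite{St}.

\begin{construction}
\label{constr:nagata}
Let $a_1, \ldots, a_n$ span $\KK^3$ and represent pairwise distinct
points $p_i \in \PP_2$. Let $S$ be the blow up of $\PP_2$ in these
points and set
$$
U \ := \ \{ b \in \KK^n ; \ b_1a_1 + \ldots + b_na_n = 0 \}.
$$
On $V := \KK^{2n}$, with coordinates $x_i, y_i$, consider the
connected solvable group $G$ of all transformations
$$
x_i \ \mapsto \ t_i x_i,
\qquad
y_i \ \mapsto \ t_i (t_0 y_i + b_i x_i),
\qquad \text{where } t_0, \ldots, t_n \in \KK^*, \ b \in U .
$$
The polynomial map
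$$
w \colon V \ \to \ \KK^3,
\qquad
w \ := \ x_1 \cdots x_n \sum_{j=1}^n \frac{y_j}{x_j} \, a_j
$$
is semiinvariant with respect to the character $t_0t_1 \cdots t_n$.
\end{construction}

The following lemma is a geometric form of Mukai's
identification~\cite{Mu} of $\Gamma(V,\Of)^U$ with the Cox ring of
$S$. We include a proof, because we need every point of $S$ to be
covered.

\begin{lemma}
\label{lem:bundle}
There are an invariant open subset $V^\circ \subseteq V$ with
complement of codimension at least two and a principal $G$-bundle
$V^\circ \to S$. The sheaves of semiinvariants with respect to $t_i$,
where $i \ge 1$, and $t_0t_1 \cdots t_n$ are $\Of(E_i)$ and $\Of(H)$,
respectively.
\end{lemma}

\begin{proof}
Let $W_i \subseteq V$ be the set where $x_j \ne 0$ for all $j \ne i$.
Choose a decomposition $\KK^3 = \KK a_i \oplus M_i$. On $W_i$, write
$$
\sum_{j \ne i} \frac{y_j}{x_j} \, a_j \ = \ c \, a_i + r,
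\qquad
z \ := \ y_i + c \, x_i,
$$
with $r$ taking values in $M_i$. Then we have
$w = (z a_i + x_i r)\prod_{j \ne i} x_j$. As coordinates on $W_i$, we
may take $x_i$, $z$ and the functions $x_j$, $y_j/x_j$ with $j \ne i$.
The linear map $(y_j/x_j)_{j \ne i} \mapsto r$ is surjective, and
forgetting $b_i$ identifies $U$ with its kernel. Hence
$(x_i,z,r) \colon W_i \to \KK^4$ is a trivial principal bundle for the
normal subgroup of $G$ given by $t_0 = t_i = 1$.

The factor group $(\KK^*)^2$ acts on $x_i$, $z$, $r$ with the
characters $t_i$, $t_0t_i$, $t_0$. This is the usual quotient
presentation of the blow up of $\PP_2$ in $p_i$. Namely, the subset
given by $r \ne 0$ and $(x_i,z) \ne 0$ is a principal
$(\KK^*)^2$-bundle over the blow up, the map to $\PP_2$ is
$[za_i + x_ir]$, and $x_i = 0$ defines the exceptional curve.

Let $V_i \subseteq W_i$ be the preimage of this subset, with the
fibers over the points $p_j$, $j \ne i$, removed. Then $V_i$ is a
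principal $G$-bundle over $S \setminus \bigcup_{j \ne i} E_j$. Its
part over $S \setminus E$ is given by $x_1 \cdots x_n \ne 0$,
$w \ne 0$ and $[w] \ne p_1, \ldots, p_n$. This does not depend on $i$
and equals $V_i \cap V_j$ for $j \ne i$. So the union $V^\circ$ of the
$V_i$ is a principal $G$-bundle over $S$.

The sets $V \setminus \bigcup W_i$ and $W_i \setminus V_i$ are of
codimension at least two. Finally, $x_i$ defines the pullback of
$E_i$, and $w$ vanishes nowhere on $V^\circ$ and defines the map to
$\PP_2$. This identifies the sheaves of semiinvariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take the triple of Example~\ref{ex:triples}~(b) with $n = 9$, or that
of Example~\ref{ex:triples}~(c) with $n = 16$, and apply
Construction~\ref{constr:nagata} to the blown up points. By
Lemma~\ref{lem:bundle}, $N$ and $A$ are the sheaves of semiinvariants
for certain characters $\chi_N$ and $\chi_A$. Let $G$ act on
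$X := V \times \KK^2 = \KK^{2n+2}$ by
$$
g \cdot (\xi,u,v) \ := \ (g \cdot \xi, \ \chi_N(g)^{-1}u, \ \chi_A(g)^{-1}v).
$$
Then $X^\circ := V^\circ \times \KK^2$ is a principal $G$-bundle over
$T$. Its complement is of codimension at least two, so
$\Gamma(X,\Of)^G = R$. Here $f \in R_{ij}$ corresponds to the
polynomial $f(\xi)u^iv^j$. By Proposition~\ref{prop:Y}, this algebra
is not noetherian.

We verify the assumptions of Proposition~\ref{prop:criterion} for the
canonical morphism $\pi \colon X \to Y$. The first one has just been
established. The third one holds with $\Sigma := V \times \{0\}$,
because $G$ contains the scalar multiplications of $V$.

It remains to consider the fibers. For $f \in R_{ij}$ with $j > 0$,
the set $X^\circ_f$ is a principal bundle over the affine variety
$T_f$, and hence is affine. Its complement in $X_f$ is of codimension
at least two, and hence is empty. So the geometric fibers of $\pi$
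over $Y \setminus Y_0$ are copies of the connected group $G$.

A geometric fiber over $Y_0$ is defined by the equations
$f(\xi)u^iv^j = 0$, where $j > 0$, together with one equation
$s(\xi)u = c$ in type~II. Scaling $v$ connects each of its points,
within the fiber, to the part where $v = 0$. In type~I, this part is
$V \times \KK$. In type~II, it is the hypersurface $s(\xi)u = c$. For
$c \ne 0$, the latter is isomorphic to an open subset of $V$. For
$c = 0$, scaling $u$ connects each of its points to $V \times \{0\}$.
Thus, all geometric fibers are connected.
\end{proof}

\section{One-dimensional groups}
\label{sec:onedim}

In this section, we prove Theorems~\ref{thm:mult} and~\ref{thm:add}.
For the multiplicative group, we glue an affine piece containing a
suitable cone to a principal bundle over $T$.

\begin{construction}
\label{constr:mult}
Let $(S,N,A)$ be a nef triple. Suppose we are given a birational
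morphism $\beta \colon S \to P$ onto a normal projective variety, a
very ample sheaf $B$ on $P$, integers $a,b > 0$, and effective
divisors $Q_1$, $Q_2$ on $S$ with the same support $Q \ne \emptyset$,
such that $\beta$ maps $S \setminus Q$ isomorphically onto
$P \setminus \beta(Q)$ and
$$
N \ = \ (\beta^*B^a)(-Q_1), \qquad A \ = \ (\beta^*B^b)(-Q_2).
$$
Set $L := (\beta^*B)(-Q_1)$ and
$\widehat P := \Spec \, \bigoplus_{d \ge 0} \Gamma(P,B^d)$, and
consider
$$
X_1 \ := \ \Spec_S \bigoplus_{i,j \ge 0, \ l \in \ZZ}
N^i \otimes A^j \otimes L^l,
\qquad
X_2 \ := \ \widehat P \times \KK^2 .
$$
The grading by $l$ makes $X_1$ a principal $\KK^*$-bundle over $T$. On
$X_2$, give the sections of $B$ degree $1$, and the coordinates $u,v$
of $\KK^2$ the degrees $-a,-b$. Over $S \setminus Q$, we identify
$N^i \otimes A^j \otimes L^l$ with $B^{ai+bj+l}u^iv^j$. This is an
equivariant isomorphism from the part $X_{12} \subseteq X_1$ lying
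over $S \setminus Q$ onto the complement of $\widehat Q \times \KK^2$
in $X_2$, where $\widehat Q \subseteq \widehat P$ is the cone over
$\beta(Q)$. Let $X$ be the gluing of $X_1$ and $X_2$ along $X_{12}$.
\end{construction}

\begin{lemma}
\label{lem:mult}
The scheme $X$ is a normal $\KK^*$-variety of dimension $\dim S + 3$
with categorical quotient $Y$. In type~I, the quotient is uniform.
\end{lemma}

\begin{proof}
For separatedness, we show that the graph of $X_{12} \to X_2$ is
closed in $X_1 \times X_2$. It is closed in $X_{12} \times X_2$. Let
$x \in X_1$ lie over a point $t \in Q$. Choose a local equation $e$ of
$Q_1$ at $t$ and a section $w \in \Gamma(P,B)$ not vanishing at
$\beta(t)$. Then $ew$ generates $L$ near $t$, and thus defines a unit
$h$ near $x$. On the graph, we have $e h^{-1} \cdot w = 1$. Here
$eh^{-1}$ vanishes at $x$, and $w$ is regular on $X_2$. So the closure
of the graph has no point over $x$.

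For $(i,j) \ne (0,0)$, an element $f \in R_{ij}$ is a section of
$B^{ai+bj}$ vanishing on $\beta(Q)$. As a function on $X_{12}$, it
extends to the function $fu^iv^j$ on $X_2$. Hence $X_1 \to T \to Y$
extends to an invariant morphism $\pi \colon X \to Y$, which maps
$X \setminus X_1 = \widehat Q \times \KK^2$ to $y_0$.

We apply Proposition~\ref{prop:criterion} with $X^\circ := X_1$ and
$\Sigma := \widehat P \times \{0\}$. Only connectedness of the fibers
needs an argument. The fibers of $X_1 \to Y$ are geometrically
connected by Proposition~\ref{prop:Y}. The fiber of $\pi$ over $y_0$
contains in addition the connected set $\widehat Q \times \KK^2$, and
$\Sigma$ joins the two parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
For any nef triple, the data of Construction~\ref{constr:mult} exist
with $P = S$ and $a = b = 1$. Indeed, for large $m$, choose divisors
$Q_1'$ and $Q_2'$ of sections of $A^m \otimes N^{-1}$ and $A^{m-1}$.
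For large $m'$, choose a divisor $Q' \ge Q_1' + Q_2'$ of a section of
$A^{m'}$. Then take $B := A^{m+m'}$ and $Q_i := Q_i' + Q'$. Applying
Lemma~\ref{lem:mult} to Example~\ref{ex:triples}~(a) and~(d), we
obtain the first assertion and~(1).

In Example~\ref{ex:triples}~(b) and~(c), we may instead take
$P = \PP_2$, $B = \Of(1)$ and $Q_1 = Q_2 = E$. Then $X_2 = \KK^5$, so
$X$ is smooth. This gives (2) and~(3).
\end{proof}

We turn to the additive group. Algebras of functions on normal
quasiaffine varieties were realized as algebras of invariants of this
group by Winkelmann~\cite{Wi}. Here we need a realization that
dominates the whole of $T$ after blowing up and in which the zero
section is already contracted.

\begin{construction}
\label{constr:add}
Let $(S,N,A)$ be as in Example~\ref{ex:triples}~(a). Since
$H^1(S, N \otimes A^{-1})$ is non-zero, there is a non-split extension
$$
0 \ \to \ N \ \to \ \mathcal{F} \ \to \ A \ \to \ 0 .
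$$
Every invertible quotient of $\mathcal F$ has positive degree.
Otherwise, the map from $N$ to it would be either zero, which is
impossible because $\deg A = 1$, or an isomorphism, which would split
the extension. On an elliptic curve, a vector bundle is ample if all
its non-zero quotient bundles have positive
degree~\cite[Section~1]{Har}. So $\mathcal{F}$ and
$\mathcal{E} := \mathcal{F} \oplus A$ are ample. Set
$$
\widetilde X \ := \ \Spec_S \Sym \mathcal{E},
\qquad
X \ := \ \Spec \, \Gamma(\widetilde X, \Of).
$$
Then $X$ is the normal affine cone over the threefold
$\PP(\mathcal{E})$ with respect to the ample sheaf $\Of(1)$. The
canonical morphism $c \colon \widetilde X \to X$ contracts the zero
section to the vertex and is an isomorphism over the complement of the
vertex.

Let $\nu$ be the composition
$\mathcal{E} \to \mathcal{F} \to A \subseteq \mathcal{E}$. Then
$\nu^2 = 0$, and the automorphisms $1 + t\nu$ of $\mathcal{E}$ define
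actions of the additive group on $\widetilde X$ and $X$. The inclusion
$N \oplus A \subseteq \mathcal{E}$ defines invariant morphisms
$q \colon \widetilde X \to T$ and $\pi \colon X \to Y$ with
$\pi \circ c = p \circ q$. In local fiber coordinates, we have
$$
t \cdot (u,v,w) \ = \ (u,v,w+tv),
\qquad
q(u,v,w) \ = \ (u,v).
$$
Thus, $q$ is a bundle of affine lines, and it is a principal bundle
over $T \setminus D$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
We show that $\pi$ is a uniform categorical quotient. Let $Y' \to Y$
be flat and let $\varphi \colon X' \to Z$ be invariant. Set
$W := \widetilde X' \times_{T'} \widetilde X'$, and let
$\varphi_1, \varphi_2 \colon W \to Z$ be the compositions of
$\varphi \circ c'$ with the two projections. By invariance, they agree
over $T \setminus D$. This part of $W$ is schematically dense, since
$W$ is flat over $T$. The fibers of the second projection are affine
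lines meeting the diagonal, and $\varphi_2$ maps each of them to a
point. So Lemma~\ref{lem:equal} gives $\varphi_1 = \varphi_2$.

By faithfully flat descent, $\varphi \circ c' = \psi \circ q'$ holds
with a unique morphism $\psi \colon T' \to Z$. Each $S_\kappa$ lifts
to the zero section of $\widetilde X$, which $c$ contracts. Thus,
Proposition~\ref{prop:contract} gives a unique $\chi \colon Y' \to Z$
with $\varphi \circ c' = \chi \circ \pi' \circ c'$. The morphism $c'$
is surjective, and $c'_*\Of = \Of$ holds by flat base change. Hence we
may cancel $c'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Only ``(2)$\Rightarrow$(3)'' needs a proof. A non-trivial $G$ has a
closed subgroup $G_1$ isomorphic to $\KK^*$ or $\KK$.
Theorems~\ref{thm:mult} and~\ref{thm:add} provide a normal
$G_1$-variety $X$ with a non-noetherian uniform categorical quotient
$Y$. As $G \to G/G_1$ is locally trivial in the Zariski topology,
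$G \times^{G_1} X$ is a normal $G$-variety. After any base change
$Y' \to Y$, the $G$-invariant morphisms on $G \times^{G_1} X'$
correspond to the $G_1$-invariant morphisms on $X'$. So $Y$ is a
uniform categorical quotient of $G \times^{G_1} X$.
\end{proof}

\section{Low dimensions and examples}
\label{sec:examples}

We begin with two formal consequences of the universal property.

\begin{lemma}
\label{lem:formal}
Let $\pi \colon X \to Y$ be a categorical quotient of a $G$-scheme of
finite type. Then $\Of_Y = (\pi_*\Of_X)^G$, and no proper open subset
of $Y$ contains $\pi(X)$. In particular, $Y$ is quasicompact.
\end{lemma}

\begin{proof}
The sheaf $\mathcal{A} := (\pi_*\Of_X)^G$ is quasicoherent. The
invariant morphism $X \to \Spec_Y \mathcal{A}$ factors through $\pi$,
and, by uniqueness, the resulting morphism is a section of
$\Spec_Y \mathcal{A} \to Y$. The corresponding homomorphism
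$\mathcal{A} \to \Of_Y$ is inverse to $\Of_Y \to \mathcal{A}$.
Similarly, if an open set $Y_1 \subseteq Y$ contains $\pi(X)$, then
the identity of $Y$ factors through $Y_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By Lemma~\ref{lem:formal}, $Y$ is covered by finitely many affine open
sets with algebras of the form $\Gamma(W,\Of) \cap \KK(X)^G$, where
$W \subseteq X$ is open and non-empty. Chow's lemma gives a proper
birational morphism $W_1 \to W$ with $W_1$ normal and quasiprojective.
By~\cite{Jo}, there is a locally trivial bundle of affine spaces
$W_2 \to W_1$ with $W_2$ affine. Then
$$
\Gamma(W,\Of) \cap \KK(X)^G \ = \ \Gamma(W_2,\Of) \cap \KK(X)^G .
$$
Zariski's theorem says that the intersection of a finitely generated
normal domain with a subfield of its field of fractions, containing
$\KK$ and of transcendence degree at most two, is finitely generated;
see~\cite{Za} and, for arbitrary characteristic,
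\cite[Chapter~V]{Na2}. This proves the first assertion.

If $G$ is connected and $\dim X \le 3$, then either the action is
trivial and $Y = X$, or the general orbit has positive dimension and
the first assertion applies.
\end{proof}

\begin{remark}
\label{rem:universal}
We recall why a universal categorical quotient $Y$ of a variety is
noetherian. Let $I$ be an ideal on an affine open subset of $Y$.
Lemma~\ref{lem:formal}, applied to the base change to the zero scheme
of $I$, shows that $I$ is the contraction of $I\Of_X$. So the
ascending chain condition passes from $X$ to $Y$. In particular, none
of our quotients is universal.
\end{remark}

The next example shows that the passage from Nagata's action to the
one of Theorem~\ref{thm:linear} cannot be skipped.

\begin{example}
\label{ex:nagata}
Take sixteen generic points in Construction~\ref{constr:nagata} and
consider only the action of $U$ on $V$. We claim that
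$V \to \Spec \, \Gamma(V,\Of)^U$ is not a categorical quotient. By
Lemma~\ref{lem:bundle}, the algebra of invariants is the Cox ring of
$S$. The nullcone, i.e., the common zero set of the homogeneous
invariants of non-zero degree, is defined by finitely many of them,
say $f_1, \ldots, f_r$.

The surface $S$ carries infinitely many $(-1)$-curves. Choose one, $C$,
such that no $\deg f_i$ is a multiple of its class, and let $e$ be its
canonical section. Since no multiple of $C$ moves, the homogeneous
components of degree outside $\ZZ_{\ge 0}[C]$ span an ideal with
factor algebra $\KK[e]$. So the spectrum has a closed point where
$e = 1$ and all $f_i$ vanish. This point is not in the image of $V$,
because $e$ vanishes on the nullcone. Now Lemma~\ref{lem:formal} gives
the claim.
\end{example}

Finally, we show that normality is essential in
Proposition~\ref{prop:low}.

\begin{example}
\label{ex:pinch}
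In characteristic zero, let the additive group act on $\KK^3$ by
$t \cdot (u,v,w) = (u,v,w+tv)$. The polynomials $f$ with
$$
f(u,0,0) \ = \ f(-u,0,0),
\qquad
f(u,0,1) \ = \ f(1-u,0,1)
$$
form an invariant subalgebra, over which $\KK[u,v,w]$ is finite. Its
spectrum $X$ is a non-normal affine threefold. The algebra of
invariants is the non-noetherian ring $R := \KK + v\KK[u,v]$.

Given an invariant morphism $X \to Z$, its pullback to $\KK^3$
descends to $\psi \colon \KK^2 \to Z$, as in the proof of
Theorem~\ref{thm:add}. On the line $v = 0$, the morphism $\psi$ is
invariant under $u \mapsto u+1$, and hence is constant. The morphism
$\KK^2 \to \Spec \, R$ contracts this line and is an isomorphism
elsewhere. It is submersive by the valuation argument of
Proposition~\ref{prop:Y}, and the structure sheaf of $\Spec \, R$
consists of the functions that are constant on the line. So $\psi$
factors uniquely through $\Spec \, R$. As $\KK^3 \to X$ is an
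epimorphism, $X \to \Spec \, R$ is a categorical quotient.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACHa}
A.~A'Campo-Neuen, J.~Hausen:
Examples and counterexamples for existence of categorical quotients.
J.~Algebra 231 (2000), 67--85.

\bibitem{ArCeHa}
I.V.~Arzhantsev, D.~Celik, J.~Hausen:
Factorial algebraic group actions and categorical quotients.
J.~Algebra 387 (2013), 87--98.

\bibitem{BhMa}
B.~Bhatt, A.~Mathew:
The arc-topology.
Duke Math.~J. 170 (2021), 1899--1988.

\bibitem{BB}
A.~Bia\l ynicki-Birula:
Categorical quotients.
J.~Algebra 239 (2001), 35--55.

\bibitem{Fo}
J.~Fogarty:
Geometric quotients are algebraic schemes.
Adv. Math. 48 (1983), 166--171.

\bibitem{FrJa}
G.~Frey, M.~Jarden:
Approximation theory and the rank of abelian varieties over large
algebraic fields.
Proc. London Math. Soc. (3) 28 (1974), 112--128.

\bibitem{Har}
R.~Hartshorne:
Ample vector bundles on curves.
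Nagoya Math.~J. 43 (1971), 73--89.

\bibitem{Has}
M.~Hashimoto:
``Geometric quotients are algebraic schemes'' based on Fogarty's idea.
J.~Math. Kyoto Univ. 43 (2003), 807--814.

\bibitem{Jo}
J.-P.~Jouanolou:
Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique.
In: Algebraic $K$-theory~I, Lecture Notes in Math. 341,
Springer, 1973, 293--316.

\bibitem{Mu}
S.~Mukai:
Geometric realization of $T$-shaped root systems and counterexamples
to Hilbert's fourteenth problem.
In: Algebraic transformation groups and algebraic varieties,
Encyclopaedia Math. Sci. 132, Springer, 2004, 123--129.

\bibitem{MFK}
D.~Mumford, J.~Fogarty, F.~Kirwan:
Geometric Invariant Theory. Third edition, Springer, 1994
(first edition 1965).

\bibitem{Na1}
M.~Nagata:
On the 14-th problem of Hilbert.
Amer. J.~Math. 81 (1959), 766--772.

\bibitem{Na2}
M.~Nagata:
Lectures on the fourteenth problem of Hilbert.
Tata Institute of Fundamental Research, Bombay, 1965.

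\bibitem{Re}
D.~Rees:
On a problem of Zariski.
Illinois J.~Math. 2 (1958), 145--149.

\bibitem{Ry}
D.~Rydh:
Submersions and effective descent of \'etale morphisms.
Bull. Soc. Math. France 138 (2010), 181--230.

\bibitem{Stacks}
The Stacks Project Authors:
The Stacks Project.

\bibitem{St}
R.~Steinberg:
Nagata's example.
In: Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser.~9,
Cambridge Univ. Press, 1997, 375--384.

\bibitem{Te}
J.~Tevelev:
Hilbert's 14th problem for $\mathbb{G}_a \times \mathbb{G}_a$.
arXiv:2612.09366 (2026).

\bibitem{To}
B.~Totaro:
Moving codimension-one subvarieties over finite fields.
Amer. J.~Math. 131 (2009), 1815--1833.

\bibitem{Wi}
J.~Winkelmann:
Invariant rings and quasiaffine quotients.
Math.~Z. 244 (2003), 163--174.

\bibitem{Za}
O.~Zariski:
Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme
probl\`eme de Hilbert.
Bull. Sci. Math. 78 (1954), 155--168.

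\end{thebibliography}

\end{document}
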